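\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bphi}{\boldsymbol{\varphi}}

\begin{document}

\title[Discrete restriction in function fields]{The discrete restriction conjecture for polynomial curves in function fields of large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Fq$ be a finite field of characteristic $p$, let $1 \leq k_1 < \dots < k_r$ be integers, and put $\kappa = k_1 + \dots + k_r$. The discrete restriction conjecture for the curve $(x^{k_1}, \dots, x^{k_r})$ predicts square root cancellation in the $2\kappa$-th moment of the associated exponential sums with arbitrary complex weights. Over $\Fq[t]$ we prove this for every system of exponents, with a loss of $O(1/\log p)$ in the exponent. For each moment above the critical one we prove the conjectured bound, with no loss, over every $\Fq$ of sufficiently large characteristic. Special cases include the KdV curve $(x,x^3)$, the $k$-th powers, and all subsystems of Vinogradov's system.
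\end{abstract}

\maketitle

\section{Introduction}

Around 1990, Bourgain \cite{B1, B2} began a systematic study of mean values of Weyl sums with arbitrary weights, in connection with $\Lambda(p)$ sets and periodic dispersive equations. Given integers $1 \leq k_1 < \dots < k_r = k$, put $\kappa = k_1 + \dots + k_r$. The \textit{discrete restriction conjecture} for the curve $(x^{k_1}, \dots, x^{k_r})$ asserts that for all $u > 0$ and $\varepsilon > 0$,
\begin{equation}
\label{conj Z}
\int_{[0,1)^r} \Big| \sum_{|n| \leq N} \fa(n) e^{2 \pi i (\alpha_1 n^{k_1} + \dots + \alpha_r n^{k_r})} \Big|^u \, d\ba
\ll N^{\varepsilon} \big( 1 + N^{u/2 - \kappa} \big) \| \fa \|_2^u .
\end{equation}
Every case follows from the critical one, $u = 2\kappa$. For the moment curve $(x, x^2, \dots, x^k)$ the conjecture is a weighted form of Vinogradov's mean value theorem, proved by Bourgain, Demeter and Guth \cite{BDG} and by Wooley \cite{W2}. For general exponents this theory gives (\ref{conj Z}) when $u \leq r(r+1)$ and when $u \geq k(k+1)$; see \cite{W1, W2}. As soon as one exponent is omitted, $2\kappa$ lies strictly between these two ranges.

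Three open cases have received particular attention. For the KdV curve $(x, x^3)$, Bourgain \cite{B2} proved (\ref{conj Z}) for $u \leq 6$ and conjectured it for $u = 8$. It was obtained for $u \geq 14$ by Hu and Li \cite{HuL}, for $u \geq 12$ by Lai and Ding \cite{LD}, and for $u \geq 10$ by Hughes and Wooley \cite{HW}; see \cite{LWu} for recent work on the eighth moment. For $(x^2, x^3)$, the case $u = 10$ is singled out as an unresolved problem in \cite[(7.2)]{W3}. For the $k$-th powers with $k \geq 3$, the case $u = 2k$ with constant weights is already Hooley's Hypothesis $K^*$.

The subject of this paper is the same conjecture over $\Fq[t]$. Let $p$ be the characteristic of $\Fq$, and for $X \in \mathbb{N}$ let $I_X$ be the set of polynomials in $\Fq[t]$ of degree less than $X$. Let $\bphi = (\varphi_1, \dots, \varphi_r)$, where $\varphi_j \in \Fq[t][x]$ has degree $k_j$ in $x$. We assume throughout that $k \geq 2$. For $\fa : I_X \to \mathbb{C}$ we set
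$$
f_{\fa}(\ba) = \sum_{x \in I_X} \fa(x) \, e(\ba \cdot \bphi(x)), \qquad \| \fa \|_2^2 = \sum_{x \in I_X} |\fa(x)|^2 .
$$
The character $e(\cdot)$ and the integral $\oint$ are recalled in Section \ref{prelim}. The conjecture now reads
\begin{equation}
\label{conj}
\oint |f_{\fa}(\ba)|^u \, d\ba \ll q^{\varepsilon X} \big( 1 + q^{(u/2 - \kappa)X} \big) \| \fa \|_2^u .
\end{equation}
Point masses and constant weights show that both terms on the right are needed.

When $p > k$, efficient congruencing \cite[\S 17]{W2} reaches the same two ranges of $u$ as it does over $\mathbb{Z}$. More is known for constant weights. Wooley \cite[Theorem 6.1]{W3} has settled that case for the exponents $2, 3, \dots, k$. Building on work of Sawin \cite{S}, Hase-Liu \cite{HL} has obtained the asymptotic formula in Waring's problem with $2k+1$ variables when $p$ and $q$ are large. Our first result applies to all exponents and all weights.

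\begin{thm}
\label{main}
Let $\delta = \kappa(\kappa+1) (\log k)/(\log p)$. Then for all $X \in \mathbb{N}$ and all $\fa : I_X \to \mathbb{C}$,
$$
\oint |f_{\fa}(\ba)|^{2\kappa} \, d\ba \ll q^{\delta X} \| \fa \|_2^{2\kappa},
$$
with an implicit constant depending only on $q$ and $\bphi$.
\end{thm}

By H\"older's inequality and the bound $|f_{\fa}| \leq q^{X/2} \|\fa\|_2$, it follows that (\ref{conj}) holds for all $u > 0$, with any prescribed $\varepsilon$, over every $\Fq$ whose characteristic is large in terms of $k$ and $\varepsilon$. The field stays fixed as $X \to \infty$, and prime fields are allowed. Above the critical exponent the loss disappears.

\begin{thm}
\label{main 2}
Let $\varphi_j(x) = x^{k_j}$ $(1 \leq j \leq r)$. There is $C_0 = C_0(k)$ such that, if $\log p \geq C_0$ and $u > 2\kappa + C_0/\log p$, then for all $X \in \mathbb{N}$ and all $\fa : I_X \to \mathbb{C}$,
$$
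\oint |f_{\fa}(\ba)|^{u} \, d\ba \ll q^{(u/2 - \kappa) X} \| \fa \|_2^{u},
$$
with an implicit constant depending only on $q$, $k$ and $u$.
\end{thm}

Thus in large characteristic the sharp estimate holds for any given $u > 8$ on the KdV curve, any given $u > 10$ on $(x^2,x^3)$, and any given $u > 2k$ for the $k$-th powers. Constant weights give the following mean value theorem for an arbitrary subsystem of Vinogradov's system. Its lower bound comes from a neighbourhood of $\ba = \mathbf{0}$.

\begin{cor}
Under the hypotheses of Theorem \ref{main 2},
$$
\oint \Big| \sum_{x \in I_X} e(\alpha_1 x^{k_1} + \dots + \alpha_r x^{k_r}) \Big|^u \, d\ba \asymp q^{(u - \kappa)X}.
$$
\end{cor}

We should be clear about what is not proved. For a fixed field and $u \leq 2\kappa$, we obtain (\ref{conj}) with $\varepsilon = \delta$, and not with every $\varepsilon > 0$. We prove nothing new over $\mathbb{Z}$.

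The proof of Theorem \ref{main} concerns the equations
\begin{equation}
\label{fibre}
\Phi_s(\bx) := \bphi(x_1) + \dots + \bphi(x_s) = \bb \qquad (1 \leq s \leq \kappa).
\end{equation}
These can have many solutions. We show that almost none remain, for any $\bb$, once we discard the solutions lying on a low degree polynomial curve inside the variety (\ref{fibre}). We also show that the discarded solutions lie on a hypersurface independent of $\bb$. Finally, every $\kappa$-tuple has a subtuple that avoids these hypersurfaces and determines the other coordinates up to $O(1)$ choices, and this allows us to finish with Cauchy's inequality.

Several ingredients are adapted from elsewhere. The curves are produced by Mori's bend-and-break \cite{Mo}, with many fixed points as in Miyaoka and Mori \cite{MM}, and with a rescaling in the manner of Zalcman's lemma \cite{Z}. The passage from dimensions to upper bounds over a fixed field, through B\'ezout's inequality, is used in \cite{BVY} and by Glas \cite{G}. Section \ref{technical} is a non-archimedean version of the estimate of Arkhipov, Chubarikov and Karatsuba for singular integrals \cite[Chapter 1]{ACK}. Theorem \ref{main 2} is an $\varepsilon$-removal statement of the kind found in \cite{B1, HH}, though we prove it by shortening the sum.

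Section \ref{prelim} collects notation and standard facts, and Section \ref{technical} contains a volume estimate. In Section \ref{special} we study the solutions of (\ref{fibre}), and in Section \ref{critical} we prove Theorem \ref{main}. Section \ref{weyl} provides estimates for unweighted sums, which we use in Section \ref{above} to prove Theorem \ref{main 2}.

\section{Preliminary}
\label{prelim}

Let $\K = \Fq(t)$, let $\overline{\K}$ be an algebraic closure of $\K$, and let $\K_\infty = \Fq((1/t))$. For $\beta = \sum_{i \leq n} b_i t^i \in \K_\infty$ with $b_n \neq 0$ we write $\ord \beta = n$ and $\{\beta\} = \sum_{i<0} b_i t^i$, and we put $\ord 0 = -\infty$. We set $e(\beta) = \exp(2 \pi i \operatorname{tr}(b_{-1})/p)$, where $\operatorname{tr}$ is the trace from $\Fq$ to $\mathbb{F}_p$. The compact group $\T = \{ \beta : \ord \beta < 0 \}$ carries a Haar probability measure, and $\oint$ denotes integration over $\T^r$. The following relations are in \cite[Lemmas 1 and 7]{K}.

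\begin{lem}
\label{orth}
For $h \in \Fq[t]$, the integral $\int_{\T} e(h\alpha) \, d\alpha$ is $1$ if $h = 0$ and $0$ otherwise. For $\beta \in \K_\infty$, the average $q^{-X} \sum_{x \in I_X} e(\beta x)$ is $1$ if $\ord \{\beta\} < -X$ and $0$ otherwise.
\end{lem}

We need two consequences of B\'ezout's theorem.

\begin{lem}
\label{bezout}
Let $V \subseteq \A^n$ be defined over a field $F$ by polynomials of degree at most $k$.
\begin{enumerate}
\item[(i)] If $F = \Fq$, then at most $k^n q^m$ points of $\Fq^n$ lie on geometric irreducible components of $V$ of dimension at most $m$.
\item[(ii)] If $F$ is infinite and $V$ is not empty, then $V$ has a point over an extension of $F$ of degree at most $k^n$.
\end{enumerate}
\end{lem}

\begin{proof}
The degrees of the components of $V$ have sum at most $k^n$ by B\'ezout's inequality \cite{He}. An affine variety of dimension at most $m$ whose components have total degree $\Delta$ has at most $\Delta q^m$ points over $\Fq$ \cite[Lemma 2.1]{BVY}. This gives (i).

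For (ii), after cutting by $\dim V$ general affine hyperplanes defined over $F$, we may suppose that $V$ is finite and not empty. Then $n$ general $F$-linear combinations of the equations have finitely many common zeros. The algebra they define has dimension at most $k^n$ over $F$, and the residue field of any closed point of $V$ is a quotient of it.
\end{proof}

\section{Technical Lemmas}
\label{technical}

In this section $L$ is a local field containing $\K$, with residue field of size $Q$. We normalise the absolute value and the Haar measure so that a closed disc of radius $\rho \in Q^{\mathbb{Z}}$ has measure $\rho$. All radii are powers of $Q$. Let $B_R$ be the disc of radius $R$ about $0$, and let $\psi$ be an additive character that is trivial on $B_1$ but not on $B_Q$. Vectors carry the maximum norm.

For $g \in L[x]$ write $g(x+y) = \sum_l g_l(x) y^l$. We call the disc with centre $x$ and radius $\rho$ \textit{linear} for $g$ if $|g_l(x)| \rho^l \leq 1$ for all $l \geq 2$, and \textit{flat} for $g$ if this holds for all $l \geq 1$. By the ultrametric inequality, neither property depends on the choice of centre.

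\begin{lem}
\label{vdc}
Suppose $\deg g \leq k < p$, and let $\rho(g)$ be the largest radius of a disc in $B_R$ that is flat for $g$. Then
$$
\Big| \int_{B_R} \psi(g(x)) \, dx \Big| \leq 2kQ^2 \rho(g).
$$
\end{lem}

\begin{proof}
We may assume that $B_R$ is not flat. Partition $B_R$ into maximal linear discs. On such a disc with centre $x$ we have $\psi(g(x+y)) = \psi(g(x)) \psi(g_1(x) y)$, so the integral over it vanishes unless it is flat.

Consider a flat disc of the partition, with centre $x$ and radius $\rho$. By maximality, $|g_l(x)| (Q\rho)^l > 1$ for some $l \geq 2$. If every root of $g'(x+y) = \sum_l l g_l(x) y^{l-1}$ in an algebraic closure of $L$ satisfied $|y| > Q^2\rho$, we would have
$$
|g_l(x)| \leq |g_1(x)| (Q^2 \rho)^{1-l} \leq \rho^{-l} Q^{2-2l} \leq (Q\rho)^{-l},
$$
which is false. Hence $x$ lies within $Q^2 \rho$ of a root of the non-zero polynomial $g'$. So the partition has at most $kQ^2$ flat discs of each radius, and we sum over the radii $\rho \leq \rho(g)$.
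\end{proof}

\begin{lem}
\label{volume}
Suppose $1 \leq s \leq \kappa < p$, and fix a radius $A \geq 1$. As $R \to \infty$,
$$
\mes \{ \bx \in B_R^s : |\Phi_s(\bx)| \leq A \} \ll (\log R)^2 .
$$
The implicit constant may depend on $L$, $\bphi$ and $A$.
\end{lem}

\begin{proof}
Put $\kappa_0 = r(r+1)/2$, so that $\kappa \geq \kappa_0$.

Case 1: $\kappa > \kappa_0$. By orthogonality and Lemma \ref{vdc}, the measure in question is
\begin{equation}
\label{vol 1}
A^r \int_{|\ba| \leq 1/A} \Big( \int_{B_R} \psi(\ba \cdot \bphi(x)) \, dx \Big)^s d\ba
\ll \int_{|\ba| \leq 1} \rho(\ba \cdot \bphi)^s \, d\ba .
\end{equation}
Write $g = \ba \cdot \bphi$. Each $g_l(x)$ is a linear form in $\ba$. Let $W(x)$ be the determinant of the forms $g_1(x), \dots, g_r(x)$. It is a polynomial of degree at most $\kappa - \kappa_0$. Its coefficient of $x^{\kappa - \kappa_0}$ is the product of the leading coefficients of the $\varphi_j$ and
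$$
\det \Big( \binom{k_j}{l} \Big)_{1 \leq j,l \leq r} = \frac{k_1 \cdots k_r \prod_{i<j} (k_j - k_i)}{1! \, 2! \cdots r!},
$$
which is prime to $p$. So there is $\rho_0 \geq 1$ such that $|W(x)| \gg |x|^{\kappa - \kappa_0}$ for $|x| \geq \rho_0$.

Let $\rho_0 \leq \rho \leq R$. The forms $g_{k_1}(0), \dots, g_{k_r}(0)$ are triangular with non-zero diagonal, so the $\ba$ for which $B_\rho$ is flat have measure $O(\rho^{-\kappa})$. If $|x| = \lambda > \rho$, the $\ba$ for which $x + B_\rho$ is flat have measure at most
$$
\rho^{-\kappa_0} |W(x)|^{-1} \ll \rho^{-\kappa} (\rho/\lambda)^{\kappa - \kappa_0} \leq \rho^{-\kappa} (\rho/\lambda).
$$
For each $\lambda$ there are at most $\lambda/\rho$ such discs. Therefore the $\ba$ with $\rho(\ba \cdot \bphi) = \rho$ have measure $O(\rho^{-\kappa} \log R)$. Since $s \leq \kappa$, summing over $\rho$ shows that (\ref{vol 1}) is $O((\log R)^2)$.

Case 2: $\kappa = \kappa_0$. Now $k_j = j$, so $|\Phi_s(\bx)| \leq A$ forces the power sums $\sigma_j(\bx) = \sum_i x_i^j$ $(1 \leq j \leq r)$ to be bounded by some fixed $A' \geq 1$. Consider the $\bx$ with $|\bx| = \lambda > A'$, and write $\bx = \xi \by$ with $\xi$ fixed and $|\xi| = \lambda$. Then $|\by| = 1$ and
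\begin{equation}
\label{vol 2}
|\sigma_j(\by)| \leq A' \lambda^{-j} < 1 \qquad (1 \leq j \leq r).
\end{equation}
Let $w_1, \dots, w_n$ be the distinct non-zero residues of the $y_i$, with multiplicities $m_1, \dots, m_n$. We have $n \geq 1$, $0 < m_i < p$, and $\sum_i m_i w_i^j = 0$ for $1 \leq j \leq r$. Vandermonde's determinant shows that $n > r$. In particular some $r$ coordinates of $\by$ have distinct residues, and the Jacobian of $(\sigma_1, \dots, \sigma_r)$ in these coordinates is a unit. By Hensel's lemma, applied in each residue class with the other coordinates fixed, these $\by$ form a set of measure $O(\lambda^{-\kappa})$. Each $\lambda$ thus contributes $O(\lambda^{s - \kappa}) = O(1)$, and the total is $O(\log R)$.
\end{proof}

\section{A bound on the number of solutions}
\label{special}

Let $d \geq 0$ be the largest integer with $k^{\kappa d} < p$. Then
\begin{equation}
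\label{def d}
\frac{1}{d+1} \leq \frac{\kappa \log k}{\log p}.
\end{equation}
We call $\bx \in \overline{\K}^s$ \textit{special} if there is a non-constant $\gamma \in \overline{\K}[z]^s$ of degree at most $d$ with
\begin{equation}
\label{def special}
\gamma(0) = \bx, \qquad \Phi_s(\gamma(z)) = \Phi_s(\bx).
\end{equation}
After rescaling $z$, we may require that one of the $sd$ coefficients of $\gamma - \gamma(0)$ is $1$. Thus $\bx$ is special exactly when one of $sd$ systems of equations, each of degree at most $k$ in $sd$ unknowns, is soluble. By the Nullstellensatz, it is enough to find $\gamma$ with coefficients in some extension of $\overline{\K}$.

\begin{prop}
\label{not dense}
For $1 \leq s \leq \kappa$, there is a non-zero polynomial $P_s \in \overline{\K}[x_1, \dots, x_s]$ that vanishes at every special point of $\overline{\K}^s$.
\end{prop}

\begin{proof}
If $d = 0$ there are no special points. Let $d \geq 1$, so that $p > k^{\kappa d} > \kappa d$, and suppose that the special points are Zariski dense. Then one of the systems above is soluble at the generic point of $\A^s$, that is, over an algebraic closure of the rational function field $F = \overline{\K}(x_1, \dots, x_s)$. By Lemma \ref{bezout}(ii), there is a non-constant solution $\gamma \in F'[z]^s$ of (\ref{def special}), of degree at most $d$, with
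$$
[F' : F] \leq k^{sd} < p .
$$
Hence $F'/F$ is separable, and the derivations $\partial_i = \partial / \partial x_i$ extend to $F'$.

The determinant of $\partial_1 \gamma, \dots, \partial_s \gamma$ equals $1$ at $z = 0$, so these vectors form a basis of $F'(z)^s$. Also $d\gamma/dz \neq 0$, because $d < p$. After renumbering the variables, we therefore have
$$
J(z) := \det ( d\gamma/dz, \partial_2 \gamma, \dots, \partial_s \gamma) \neq 0 \quad \text{in } F'[z].
$$
Choose an affine variety $U$ over $\overline{\K}$ with function field $F'$ such that $\bx : U \to \A^s$ is \'etale, the coefficients of $\gamma$ are regular on $U$, and the leading coefficient of $J$ has no zero on $U$. Fix a point $v_0 \in U$, and let $U_1$ be the smooth subvariety on which $x_1 = x_1(v_0)$. In the coordinates $z, x_2, \dots, x_s$, the morphism
$$
\Gamma : \A^1 \times U_1 \to \A^s, \qquad (z,v) \mapsto \gamma(z; v),
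$$
has Jacobian $J(z;v)$. Its restriction to the open set $J \neq 0$ is \'etale, and so has fibres of bounded cardinality.

All of these data are defined over a finite extension of $\K$. Let $L$ be a completion of that extension. By the inverse function theorem, $x_2, \dots, x_s$ are analytic coordinates on a compact open neighbourhood $U_0$ of $v_0$ in $U_1(L)$. For all large radii $Z$ we have $|J(z;v)| \gg 1$ when $|z| = Z$ and $v \in U_0$. The change of variables formula (see \cite[Chapters 2 and 7]{I}) gives
$$
\mes \Gamma \big( \{ |z| = Z \} \times U_0 \big) \gg Z .
$$
On the other hand, each point $\by = \gamma(z;v)$ of this set has $|\by| \ll Z^d$, and $\Phi_s(\by) = \Phi_s(\bx(v))$ is bounded. By Lemma \ref{volume} the measure is $O((\log Z)^2)$. This is a contradiction for large $Z$.
\end{proof}

\begin{prop}
\label{count}
Let $1 \leq s \leq \kappa$ and $\bb \in \Fq[t]^r$. The number of $\bx \in I_X^s$ that satisfy $\Phi_s(\bx) = \bb$ and are not special is at most $q^{\kappa + \delta X}$.
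\end{prop}

\begin{proof}
Identify an $s$-tuple $\by$ of polynomials in $t$ of degree less than $X$ with its $sX$ coefficients. The identity $\Phi_s(\by) = \bb$ defines a variety $\mathcal{M} \subseteq \A^{sX}$ over $\Fq$ by equations of degree at most $k$. Put $m = \lceil X/(d+1) \rceil$. We claim that any $\bx \in \mathcal{M}(\Fq)$ on a component of dimension greater than $sm$ is special. Given the claim, Lemma \ref{bezout}(i) and (\ref{def d}) bound the number of remaining solutions by
$$
k^{sX} q^{sm} \leq q^{\kappa} \, k^{\kappa X} q^{\kappa X/(d+1)} \leq q^{\kappa + \delta X}.
$$

To prove the claim, let $\tau_1, \dots, \tau_m$ be independent transcendentals, and let $\Omega$ be an algebraic closure of $\Fq(\tau_1, \dots, \tau_m)$. The conditions
\begin{equation}
\label{pin}
\by(\tau_i) = \bx(\tau_i) \qquad (1 \leq i \leq m)
\end{equation}
are $sm$ linear equations satisfied by $\bx$. They therefore cut out an affine subvariety of $\mathcal{M}_\Omega$ of positive dimension. A branch at infinity of a curve in this subvariety gives a point $\by$ over $\Omega((\varpi))$, one of whose coordinates has a pole in $\varpi$. Let $\Lambda$ be an algebraic closure of $\Omega((\varpi))$, with the $\varpi$-adic absolute value. Its residue field is $\Omega$ and its value group is divisible. We regard $\by$ as an element of $\Lambda[t]^s$.

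Let $\xi$ be a coefficient of $\by$ of largest absolute value, so that $|\xi| > 1$. The reduction of $\by/\xi$ is a non-zero vector in $\Omega[t]^s$ of degree less than $X \leq m(d+1)$. Hence at some $\tau \in \{\tau_1, \dots, \tau_m\}$ it vanishes to an order $\mu \leq d$. Expand
$$
\by(t) = \sum_{l \geq 0} \by_l (t - \tau)^l \qquad (\by_l \in \Lambda^s).
$$
Then $|\by_l| \leq |\xi|$ for all $l$, with equality for $l = \mu$. By (\ref{pin}) we have $\by_0 = \bx(\tau) \in \Omega^s$, and so $\mu \geq 1$.

Choose $\eta \in \Lambda$ with $\max_{l \geq 1} |\by_l| |\eta|^l = 1$. From $|\xi| |\eta|^\mu \leq 1$ we get $|\eta| < 1$, and therefore
$$
|\by_l| |\eta|^l < |\xi| |\eta|^\mu \leq 1 \qquad (l > \mu).
$$
Thus $\by(\tau + \eta z)$ has integral coefficients, and its reduction $\gamma \in \Omega[z]^s$ is non-constant, has degree at most $\mu \leq d$, and satisfies $\gamma(0) = \bx(\tau)$. Substitute $t = \tau + \eta z$ in the identity $\Phi_s(\by) = \bb$ and reduce. Since $|\eta| < 1$, the coefficients of $\bphi$ and the entries of $\bb$ reduce to their values at $\tau$. So $\gamma$ satisfies (\ref{def special}) when $\K$ is embedded in $\Omega$ by $t \mapsto \tau$. Hence $\bx$ is special.
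\end{proof}

\section{The critical moment}
\label{critical}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P_1, \dots, P_\kappa$ be as in Proposition \ref{not dense}, and put $P_0 = 1$. We define non-zero polynomials $G_s \in \overline{\K}[x_1, \dots, x_s]$ by downward induction. Put $G_\kappa = P_\kappa$. For $0 \leq s < \kappa$, let $G_s$ be the product of $P_s$ and the leading coefficient of $G_{s+1}$ as a polynomial in $x_{s+1}$. In particular $G_0$ is a non-zero constant. Let $D \geq 1$ bound the degrees of all the $G_s$; it depends only on $q$ and $\bphi$. If $G_s(\by) \neq 0$, then
\begin{enumerate}
\item[(a)] $\by$ is not special, when $s \geq 1$;
\item[(b)] $G_{s+1}(\by, x) = 0$ for at most $D$ values of $x$, when $s < \kappa$.
\end{enumerate}

To each $\bx \in I_X^\kappa$ we attach a subset of $\{1, \dots, \kappa\}$. Begin with the empty tuple, and inspect $x_1, \dots, x_\kappa$ in turn. If the tuple kept so far is $\by$, of length $s$, we append $x_i$ when $G_{s+1}(\by, x_i) \neq 0$, and discard it otherwise. Let $\mathcal{X}_S$ be the set of $\bx$ for which the set of kept indices is $S$. Write $S'$ for the complement of $S$, and put $\bx_S = (x_i)_{i \in S}$ and $\fa(\bx_S) = \prod_{i \in S} \fa(x_i)$.

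By (a) and Proposition \ref{count}, once $\bb$ and $\bx_{S'}$ are fixed there are at most $q^{\kappa + \delta X}$ tuples $\bx \in \mathcal{X}_S$ with $\Phi_\kappa(\bx) = \bb$. This is trivial if $S$ is empty. So for every $\bb$,
\begin{equation}
\label{first}
\sum_{\substack{\bx \in \mathcal{X}_S \\ \Phi_\kappa(\bx) = \bb}} |\fa(\bx_{S'})|^2 \leq q^{\kappa + \delta X} \|\fa\|_2^{2|S'|}.
\end{equation}
By (b), once $\bx_S$ is fixed there are at most $D$ choices for each discarded coordinate. So
\begin{equation}
\label{second}
\sum_{\bx \in \mathcal{X}_S} |\fa(\bx_{S})|^2 \leq D^{\kappa} \|\fa\|_2^{2|S|}.
\end{equation}
By Lemma \ref{orth} and Cauchy's inequality,
$$
\oint |f_{\fa}(\ba)|^{2\kappa} \, d\ba
\leq 2^\kappa \sum_S \sum_{\bb} \Big| \sum_{\substack{\bx \in \mathcal{X}_S \\ \Phi_\kappa(\bx) = \bb}} \fa(\bx_{S'}) \fa(\bx_S) \Big|^2 .
$$
Apply Cauchy's inequality to the innermost sum. We bound one factor by (\ref{first}), and sum the other over $\bb$ by (\ref{second}). The result is at most $(4Dq)^\kappa q^{\delta X} \|\fa\|_2^{2\kappa}$.
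\end{proof}

\section{Weyl Differencing}
\label{weyl}

In this section $p > k$, the parameters $H, M, X, Y$ are positive integers, and implicit constants depend only on $k$. It matters that they are independent of $q$. For $P(x) = \sum_{j=1}^k \theta_j x^j \in \K_\infty[x]$, put
$$
\nu_X(P) = q^{-X} \sum_{x \in I_X} e(P(x)).
$$
We say that $P$ is \textit{$(X,H)$-major}, with denominator $g$, if $g \in \Fq[t]$ is non-zero and
$$
\ord g \leq H, \qquad \ord \{ g \theta_j \} \leq H - jX \quad (1 \leq j \leq k).
$$
We need Weyl's inequality without a factor $q^{\varepsilon X}$. The argument is standard over $\mathbb{Z}$ (compare \cite[\S\S 3--4]{GT}), and we include it in order to track the constants.

\begin{lem}
\label{linear}
Suppose $X, M > H$, and $\ord \{\beta h\} < -M$ for at least $q^{X-H}$ elements $h \in I_X$. Then there is a non-zero $g \in \Fq[t]$ with $\ord g \leq H$ and $\ord \{ g\beta \} \leq 2H - X - M$.
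\end{lem}

\begin{proof}
These $h$ form an $\Fq$-subspace $V$ of $I_X$ of codimension at most $H$, so $V$ contains a non-zero $g \in I_{H+1}$. We may suppose $\{g\beta\} \neq 0$, and write $\ord \{g\beta\} = -M-n$ with $n \geq 1$. For non-zero $w \in I_{H+1}$, the order of $t^n w \{g\beta\}$ lies in $[-M, -1]$, and so $g t^n w \notin V$. The space $g t^n I_{H+1}$ has dimension $H+1$, and hence cannot be contained in $I_X$. This gives $n \geq X - 2H$.
\end{proof}

\begin{lem}
\label{weyl lemma}
There is an integer $C_1 = C_1(k)$ such that, if $X \geq C_1 H$ and $|\nu_X(P)| \geq q^{-H}$, then $P$ is $(X, C_1 H)$-major.
\end{lem}

\begin{proof}
We induct on the degree bound $k$, the linear case being Lemma \ref{orth}. Taking $C_1$ large justifies each appeal to Lemma \ref{linear} and to the inductive hypothesis.

Consider the following statement, for $0 \leq l \leq k-1$: there is a non-zero $g$ with $\ord g = O(H)$ such that
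\begin{equation}
\label{step}
\ord \{ g \theta_k h_1 \cdots h_l \} < O(H) - (k-l)X
\end{equation}
for a proportion $q^{-O(H)}$ of the $(h_1, \dots, h_l) \in I_X^l$. Differencing $k-1$ times and using Lemma \ref{orth}, we see that it holds for $l = k-1$ with $g = 1$, since $p \nmid k!$. Suppose it holds for some $l \geq 1$. For a proportion $q^{-O(H)}$ of the $(h_1, \dots, h_{l-1})$, the inequality (\ref{step}) holds for a proportion $q^{-O(H)}$ of the $h_l$. For each such tuple Lemma \ref{linear} supplies a multiplier, and there are only $q^{O(H)}$ possible multipliers. The pigeonhole principle gives the statement for $l-1$. At $l = 0$ we obtain $g$ with $\ord g = O(H)$ and $\ord \{ g\theta_k \} \leq O(H) - kX$.

It follows that $e(\theta_k x^k)$ is constant on the cosets of $g I_{X'}$ in $I_X$, for some $X' = X - O(H)$. So on some coset $x_0 + g I_{X'}$, the average of $e(\sum_{j<k} \theta_j x^j)$ has modulus at least $q^{-H}$. Write $\sum_{j<k} \theta_j (x_0 + gy)^j = \sum_{l<k} \beta_l y^l$. By induction, there is a non-zero $g'$ with $\ord g' = O(H)$ and $\ord \{g' \beta_l\} \leq O(H) - lX$ for $1 \leq l < k$. For $1 \leq j < k$ we have
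$$
g' g^k \theta_j = \sum_{j \leq l < k} \binom{l}{j} (g' \beta_l) \, g^{k-l} (-x_0)^{l-j},
$$
and the fractional part of this has order at most $O(H) - jX$. Thus $P$ is $(X, O(H))$-major with denominator $g' g^k$.
\end{proof}

For $c \in \Fq[t]$ put $P_c(y) = P(cy)$. The next two lemmas compare $\nu_X(P)$ with the shorter average $\nu_Y(P_c)$.

\begin{lem}
\label{minor}
There is an integer $C_2 = C_2(k) \geq 7$ with the following property. Suppose $Y \geq C_2 H$, $X \geq 2Y$, and $P$ is not $(X, C_2 H)$-major. Then $|\nu_X(P)| < q^{-H}$, and fewer than $q^{X-Y-H}$ elements $c \in I_{X-Y+1}$ satisfy $|\nu_Y(P_c)| \geq q^{-H}$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{weyl lemma} if $C_2 \geq C_1$. Suppose the second fails, and put $X' = X - Y + 1$ and $M_j = jY - C_1 H - 1$. By Lemma \ref{weyl lemma} and the pigeonhole principle, there is a non-zero $g$ with $\ord g = O(H)$ such that
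$$
\ord \{ g \theta_j c^j \} < -M_j \qquad (1 \leq j \leq k)
$$
for a proportion $q^{-O(H)}$ of the $c \in I_{X'}$. Fix $j$. By Lemma \ref{orth},
$$
q^{-M_j} \sum_{h \in I_{M_j}} \nu_{X'}(h g \theta_j x^j) \geq q^{-O(H)},
$$
so $|\nu_{X'}(h g \theta_j x^j)| \geq q^{-O(H)}$ for a proportion $q^{-O(H)}$ of the $h \in I_{M_j}$. Lemma \ref{weyl lemma} and the pigeonhole principle now give a non-zero $g_j$ with $\ord g_j = O(H)$ such that $\ord \{ g_j g \theta_j h \} < O(H) - jX'$ for a proportion $q^{-O(H)}$ of the $h$. By Lemma \ref{linear}, there is a non-zero $g_j'$ with $\ord g'_j = O(H)$ and
$$
\ord \{ g_j' g_j g \theta_j \} \leq O(H) - jX' - M_j = O(H) - jX.
$$
Thus $P$ is $(X, O(H))$-major with denominator $g \prod_j g_j g_j'$. The implicit constants do not depend on $C_2$. For $C_2$ large, all the steps are valid and we have a contradiction.
\end{proof}

\begin{lem}
\label{major}
Suppose $X \geq Y > H$, and $P$ is $(X,H)$-major with denominator $g$. If $c$ is coprime to $g$ and $\ord c = X - Y$, then $\nu_Y(P_c) = \nu_X(P)$.
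\end{lem}

\begin{proof}
The group $g I_{X-Y}$ lies in $I_X$. For $x \in I_X$ and $w \in I_{X-Y}$ we have $(x + gw)^j - x^j = g w_j$, where $w_j \in \Fq[t]$ has order less than $jX - Y$. Then $\ord (\{g\theta_j\} w_j) \leq -2$, so $e(P(x))$ is a function on $I_X / g I_{X-Y}$. It remains to show that the homomorphism $y \mapsto cy$ from $I_Y$ to this quotient is surjective. Given $x \in I_X$, choose $y_1$ with $\ord y_1 < \ord g$ and $x \equiv c y_1 \pmod g$. Dividing $(x - cy_1)/g$ by $c$, we get $x = c(y_1 + g y_2) + gw$ with $w \in I_{X-Y}$. Comparing orders shows that $y_1 + g y_2 \in I_Y$.
\end{proof}

To find a suitable $c$ we use the following well known estimate.

\begin{lem}
\label{rough}
If $n > m \geq 7$, then at least $q^n/(4m+4)$ monic polynomials of degree $n$ have no irreducible factor of degree at most $m$.
\end{lem}

\begin{proof}
Let their number be $q^n \omega(n)$, with $\omega(0) = 1$. There are at least $(1 - \epsilon_j) q^j / j$ monic irreducibles of degree $j$, where $\epsilon_j = 2q^{-j/2}$, and $\sum_{j > m} \epsilon_j \leq 1/2$. Summing the degrees of the distinct irreducible factors of each polynomial counted, we find
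$$
n \omega(n) \geq (1 - \epsilon_n) + \sum_{m < j < n-m} (1 - \epsilon_j) \omega(n-j).
$$
By induction on $n$, the right hand side is at least $1/2 + (n - 2m - 2)/(4m+4) = n/(4m+4)$.
\end{proof}

\section{Moments above the critical exponent}
\label{above}

We now take $\varphi_j(x) = x^{k_j}$ and $p > k$. Implicit constants may again depend on $q$. We identify $\ba \in \T^r$ with the polynomial $\ba \cdot \bphi(x)$, and write $\ba^{(c)} = (\{c^{k_j} \alpha_j\})_{1 \leq j \leq r}$.

Let $\mathfrak{B}_X$ be the set of $\ba \in \T^r$ with $\nu_X(\ba) = 1$, that is, with $e(\ba \cdot \bphi(x)) = 1$ for all $x \in I_X$. It is a subgroup, and $f_{\fa}$ is constant on its cosets. It contains the box $\ord \alpha_j < -k_j X$ $(1 \leq j \leq r)$. When $X \geq C_1$, all its elements are $(X, C_1)$-major by Lemma \ref{weyl lemma}. Since $\alpha \mapsto \{g\alpha\}$ preserves the measure on $\T$ for $g \neq 0$, we obtain
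\begin{equation}
\label{box}
q^{-\kappa X} \leq \mes \mathfrak{B}_X \ll q^{-\kappa X}.
\end{equation}

\begin{prop}
\label{gram}
Let $B = 6(C_2 + 1)$. Suppose $\ba_1, \dots, \ba_R \in \T^r$ are distinct modulo $\mathfrak{B}_X$, and $w_1, \dots, w_R$ are complex numbers of modulus at most $1$. Then
$$
\mathcal{G} := \sum_{i,l=1}^R w_i \overline{w_l} \, \nu_X(\ba_i - \ba_l) \ll R^{2 - (1 - B\delta)/\kappa}.
$$
\end{prop}

\begin{proof}
By duality,
\begin{equation}
\label{dual}
\mathcal{G} = q^{-X} \sum_{x \in I_X} \Big| \sum_i w_i e(\ba_i \cdot \bphi(x)) \Big|^2
= q^{-X} \max_{\|\fa\|_2 = 1} \Big| \sum_i w_i f_{\fa}(\ba_i) \Big|^2 .
\end{equation}
Theorem \ref{main} and (\ref{box}) give $\sum_i |f_{\fa}(\ba_i)|^{2\kappa} \ll q^{(\kappa + \delta)X}$ when $\|\fa\|_2 = 1$. So by H\"older's inequality,
\begin{equation}
\label{lossy}
\mathcal{G} \ll R^{2 - 1/\kappa} q^{\delta X/\kappa}.
\end{equation}
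We shall replace $X$ here by a quantity of size $O(1 + \log_q R)$.

Choose an integer $H_0 = H_0(k) \geq 1$ such that $2^{H/3} \geq 4 C_2 H + 4$ for all $H \geq H_0$. Let $H$ be the least integer with $H \geq H_0$ and $q^H \geq R^3$, and put $Y = (C_2 + 1)H$. Then $q^{2Y} \ll R^B$. If $X < 2Y$, the result follows from (\ref{lossy}), so suppose $X \geq 2Y$.

By Lemma \ref{rough}, at least
$$
q^{X-Y}/(4 C_2 H + 4) \geq R^2 q^{X-Y-H}
$$
polynomials $c$ of degree $X - Y$ have no irreducible factor of degree at most $C_2 H$. Call a pair $(i,l)$ major if $\ba_i - \ba_l$ is $(X, C_2 H)$-major, and minor otherwise. By Lemma \ref{minor}, we can choose one of these $c$ so that for every minor pair,
\begin{equation}
\label{pair 1}
|\nu_X(\ba_i - \ba_l)| < q^{-H} \quad \text{and} \quad |\nu_Y(\ba_i^{(c)} - \ba_l^{(c)})| < q^{-H}.
\end{equation}
This $c$ is coprime to the denominator of every major pair, and for such pairs Lemma \ref{major} gives
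\begin{equation}
\label{pair 2}
\nu_Y(\ba_i^{(c)} - \ba_l^{(c)}) = \nu_X(\ba_i - \ba_l).
\end{equation}
By (\ref{pair 1}) and (\ref{pair 2}), we have $\nu_Y(\ba_i^{(c)} - \ba_l^{(c)}) = 1$ only when $i = l$. So the $\ba_i^{(c)}$ are distinct modulo $\mathfrak{B}_Y$, and (\ref{lossy}) applies to them with $Y$ in place of $X$. Therefore
$$
\mathcal{G} \leq \sum_{i,l} w_i \overline{w_l} \, \nu_Y(\ba_i^{(c)} - \ba_l^{(c)}) + 2R^2 q^{-H}
\ll R^{2 - 1/\kappa} q^{\delta Y/\kappa},
$$
which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
Since $\kappa \leq k(k+1)/2$, we can choose $C_0 = C_0(k)$ so that $\log p \geq C_0$ implies $p > k$, $B\delta \leq 1/2$, and
$$
u_0 := \frac{2\kappa}{1 - B\delta} \leq 2\kappa + \frac{C_0}{\log p}.
$$
Normalise so that $\|\fa\|_2 = 1$; then $|f_{\fa}| \leq q^{X/2}$. For $0 < \lambda \leq 1$, let $R$ be the number of cosets of $\mathfrak{B}_X$ on which $|f_{\fa}| \geq \lambda q^{X/2}$. If $R \geq 1$, take a representative $\ba_i$ of each, and choose $w_i$ with $w_i f_{\fa}(\ba_i) = |f_{\fa}(\ba_i)|$. By (\ref{dual}) and Proposition \ref{gram},
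$$
\lambda^2 R^2 \leq \mathcal{G} \ll R^{2 - 2/u_0}.
$$
Hence $R \ll \lambda^{-u_0}$. Taking $\lambda = 2^{-n}$ and using (\ref{box}), we conclude that for $u > u_0$,
$$
\oint |f_{\fa}(\ba)|^u \, d\ba \ll q^{(u/2 - \kappa)X} \sum_{n \geq 1} 2^{-n(u - u_0)} \ll q^{(u/2 - \kappa)X}. \qedhere
$$
\end{proof}

\end{document}
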